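\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sn}{\mathbb{S}^n}

\title{A short proof of the Dong--Lin--Wei vanishing theorem
on complete locally conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, by pushing test functions down to the round sphere, we first
give a short proof of a theorem of Dong, Lin and Wei: if a complete, simply
connected, locally conformally flat (LCF) manifold has small Ricci curvature in
$L^{n/2}$, then every harmonic form whose energy grows subquadratically is
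zero. One estimate handles all degrees, and the pinching constant is explicit
and depends only on the dimension. We then recover their other vanishing
theorems for simply connected LCF manifolds. Finally, we derive their one-end
theorem.
\end{abstract}

\section{Introduction}

A Riemannian manifold $(M^n,g)$ is called locally conformally flat (LCF) if each
point has a neighborhood conformal to an open subset of the round sphere
$(\Sn,g_0)$. For $n\geq3$, two features make these manifolds well suited to the
Bochner technique. The Ricci tensor determines the whole curvature, and in the
simply connected case the conformal charts extend to a single conformal
immersion into $\Sn$ (see \cite{Ku, SY}).

In \cite{Bo}, Bourguignon showed that positive scalar curvature kills the middle
cohomology of a compact, even-dimensional LCF manifold. In \cite{Li}, Lin
studied $L^2$ harmonic $1$-forms on complete LCF manifolds under integral
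curvature bounds. Later, Dong, Lin and Wei \cite[Theorem 4.2]{DLW} treated all
degrees. They proved that if $M$ is complete, non-compact, simply connected and
LCF, and $\int_M|\Ric|^{n/2}dv$ is small, then every harmonic $p$-form $\omega$,
$0\leq p\leq n$, with
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac1{r^2}\int_{B_{x_0}(r)}|\omega|^2dv=0
\end{equation}
is zero. Here $B_{x_0}(r)$ is the geodesic ball about a fixed point $x_0$. This
is the result singled out in the introduction of \cite{DLW}, and it is the
theorem we reprove. The monotonicity formulas and the $p$-harmonic Liouville
theorems of that paper are independent of it and are not discussed here. For
nonlinear variants in degree one, see \cite{DT, HZL}.

The proof in \cite{DLW} starts from the theorem of Schoen and Yau \cite{SY} that
$M$ has the Yamabe constant of $\Sn$, which rests on solving the Yamabe equation
on subdomains and transplanting the solutions to the sphere. It deduces a
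Sobolev inequality outside a compact set and extends it to $M$ by a theorem of
Carron \cite{Ca1}. A Bochner argument with the refined Kato inequality then
shows that $|\omega|$ is constant, and a volume growth estimate shows that the
constant is zero. The degrees $0$ and $n$ are handled by a separate Liouville
theorem.

Our proof uses none of these results. First, we take the $\ell^2$ norm of an
arbitrary test function over the fibres of the immersion $M\to\Sn$. This carries
the Sobolev inequality from $\Sn$ to $M$ in a few lines, with no equation to
solve. Second, we apply that inequality to $|\eta\omega|$, where $\eta$ is a
cut-off function, and estimate the form itself instead of its gradient. We find
\begin{equation}\label{main}
\big(Q-\sqrt n\,\|\Ric\|_{n/2}\big)
\Big(\int_{B_{x_0}(r/2)}|\omega|^{\frac{2n}{n-2}}dv\Big)^{\frac{n-2}{n}}
\leq\frac4{r^2}\int_{B_{x_0}(r)}|\omega|^2dv
\end{equation}
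in every degree, where $Q$ is the Yamabe constant of $\Sn$. The theorem follows
on letting $r\to\infty$. The whole proof consists of Lemma \ref{lem-Sob}, Lemma
\ref{lem-curv} and the proof of Theorem \ref{thm-main}. What comes after them is
applications.

Both steps have precedents. The $\ell^2$ push-down is taken from Ballmann,
Matthiesen and Polymerakis \cite[Section 4]{BMP}, who used it for the bottom of
the spectrum of a Riemannian covering. Sums over fibres also occur in Aubin's
lemma on finite coverings (see \cite[Lemma 3.6]{AN}). We observe that the
push-down needs only a local isometry and does not decrease the critical Sobolev
norm, so that it yields the inequality of Schoen and Yau. Absorbing a curvature
term that is small in $L^{n/2}$ is classical, see B\'erard \cite{Be} and Carron
\cite{Ca2}. Closest to our second step is the work of Bour and Carron \cite{BC},
who compare the Weitzenb\"ock curvature directly with the Yamabe constant.

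\section{Preliminaries}

Manifolds are connected, without boundary and of dimension $n\geq3$. We write
$R$ for the scalar curvature, $E=\Ric-\frac Rng$ for the traceless Ricci tensor
and $\|\cdot\|_s$ for the $L^s$ norm. Set
\[
q=\frac{2n}{n-2},\qquad c_n=\frac{n-2}{4(n-1)},\qquad
Q=\frac{n(n-2)}4\vol(\Sn)^{2/n}.
\]
We need three classical facts. The first is Kuiper's theorem \cite{Ku}, and the
other two can be found in \cite{LP}.

\begin{itemize}
\item[(a)] A simply connected LCF manifold $M^n$ admits a conformal immersion
$\Phi:M\to\Sn$.
\item[(b)] For compactly supported Lipschitz $f$, both $\|f\|_q$ and
$\int_M(|\nabla f|^2+c_nRf^2)dv$ are unchanged when $(g,f)$ is replaced by
$(u^{4/(n-2)}g,f/u)$, with $u$ smooth and positive.
\item[(c)] Every Lipschitz function $F$ on $\Sn$ satisfies the Sobolev
inequality
\[
Q\|F\|_q^2\leq\int_{\Sn}\Big(|\nabla F|^2+\frac{n(n-2)}4F^2\Big)dv.
\]
\end{itemize}

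The next statement is due to Schoen and Yau \cite{SY}. We give a direct proof.

\begin{lemma}\label{lem-Sob}
Let $(M^n,g)$ be simply connected and LCF. Then every compactly supported
Lipschitz function $f$ on $M$ satisfies
\begin{equation}\label{Sob}
Q\|f\|_q^2\leq\int_M\big(|\nabla f|^2+c_nRf^2\big)dv.
\end{equation}
\end{lemma}

\begin{proof}
By (a) and (b) we may assume $g=\Phi^*g_0$. Then $\Phi$ is a local isometry and
$c_nR=n(n-2)/4$. Define
\[
F(y)=\Big(\sum_{x\in\Phi^{-1}(y)}f(x)^2\Big)^{1/2},\qquad y\in\Sn,
\]
an empty sum being zero. The fibre over a given $y$ meets the compact set
$K=\operatorname{supp}f$ in finitely many points. Choose disjoint open
neighborhoods $U_1,\dots,U_k$ of these points on which $\Phi$ is injective. A
small ball about $y$ lies in every $\Phi(U_j)$ and misses the compact set
$\Phi(K\setminus\bigcup_jU_j)$. On this ball, $F$ is the Euclidean length of the
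vector $(f_1,\dots,f_k)$, where $f_j=f\circ(\Phi|_{U_j})^{-1}$. Hence $F$ is
Lipschitz and, since $q\geq2$,
\[
F^2=\sum_jf_j^2,\qquad F^q\geq\sum_j|f_j|^q,\qquad
|\nabla F|^2\leq\sum_j|\nabla f_j|^2\quad\text{a.e.}
\]
Because $\Phi$ is a local isometry, summing over fibres and integrating over
$\Sn$ is the same as integrating over $M$. Therefore (c) gives
\[
Q\|f\|_q^2\leq Q\|F\|_q^2
\leq\int_{\Sn}\Big(|\nabla F|^2+\frac{n(n-2)}4F^2\Big)dv
\leq\int_M\big(|\nabla f|^2+c_nRf^2\big)dv.\qedhere
\]
\end{proof}

\section{Vanishing theorems for harmonic forms on LCF manifolds}

A $p$-form $\omega$ is harmonic if $(d\delta+\delta d)\omega=0$, and
$H^p(L^2(M))$ is the space of square integrable harmonic $p$-forms. In an
orthonormal frame $\{e_i\}$ with dual frame $\{\theta^i\}$, the Weitzenb\"ock
formula (see \cite{Wu}) reads
\begin{equation}\label{Weit}
d\delta+\delta d=\nabla^*\nabla+\mathcal R_p,\qquad
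\mathcal R_p=\sum_{i\neq j}\theta^i\wedge\iota_{e_j}\Rm(e_j,e_i),
\end{equation}
where $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $\lambda_p(x)$ be the
lowest eigenvalue of $\mathcal R_p$ at $x$, and put
\[
V_p=\max\{c_nR-\lambda_p,\,0\}.
\]
On an LCF manifold the Weyl tensor is zero, so $\mathcal R_p$ is a universal
linear function of $\Ric$. Thus $V_p\leq C(n)|\Ric|$ with no computation, and
this suffices for the theorem as stated in \cite{DLW}. The following lemma only
makes the constant explicit.

\begin{lemma}\label{lem-curv}
On an LCF manifold, $V_p\leq\sqrt n\,|\Ric|$ for all $0\leq p\leq n$.
\end{lemma}

\begin{proof}
At a point, let $\{e_i\}$ diagonalize $\Ric$, with eigenvalues $r_i$. The
vanishing of the Weyl tensor means that, on forms and for $i\neq j$,
\[
\Rm(e_j,e_i)=K_{ij}\big(\theta^j\wedge\iota_{e_i}-\theta^i\wedge\iota_{e_j}\big),
\qquad K_{ij}=\frac1{n-2}\Big(r_i+r_j-\frac R{n-1}\Big).
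\]
By (\ref{Weit}), each $\theta^{i_1}\wedge\dots\wedge\theta^{i_p}$ is then an
eigenvector of $\mathcal R_p$. With $I=\{i_1,\dots,i_p\}$, its eigenvalue is
\begin{equation}\label{mu}
\mu_I=\sum_{i\in I,\,j\notin I}K_{ij}
=\frac{(n-p)(n-p-1)}{(n-1)(n-2)}\sum_{i\in I}r_i
+\frac{p(p-1)}{(n-1)(n-2)}\sum_{j\notin I}r_j.
\end{equation}
The coefficient of each non-empty sum on the right lies in $[0,1]$, and so does
$c_n$. Hence $|c_nR-\mu_I|\leq\sum_i|r_i|\leq\sqrt n\,|\Ric|$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $(M^n,g)$, $n\geq3$, be a complete, simply connected LCF manifold with
\begin{equation}\label{pinch}
\int_M|\Ric|^{\frac n2}dv<\Big(\frac Q{\sqrt n}\Big)^{\frac n2}.
\end{equation}
Then, for every $0\leq p\leq n$, the only harmonic $p$-form satisfying
$(\ref{growth})$ is zero. In particular, $H^p(L^2(M))=\{0\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-curv} and (\ref{pinch}),
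\begin{equation}\label{V}
\|V_p\|_{n/2}<Q.
\end{equation}
Let $\rho$ be the distance from $x_0$ and let
$\eta=\min\{1,\max\{2-2\rho/r,0\}\}$. This Lipschitz function has compact
support, since $M$ is complete. The Leibniz rule gives
\[
\langle\nabla\omega,\nabla(\eta^2\omega)\rangle
=|\nabla(\eta\omega)|^2-|\nabla\eta|^2|\omega|^2.
\]
So, integrating $\nabla^*\nabla\omega+\mathcal R_p\omega=0$ against
$\eta^2\omega$, we get
\begin{equation}\label{energy}
\int_M\big(|\nabla(\eta\omega)|^2+\lambda_p|\eta\omega|^2\big)dv
\leq\int_M|\nabla\eta|^2|\omega|^2dv.
\end{equation}
The function $f=|\eta\omega|$ is Lipschitz, with
$|\nabla f|\leq|\nabla(\eta\omega)|$ a.e. By (\ref{Sob}), (\ref{energy}) and
H\"older's inequality,
\[
Q\|f\|_q^2\leq\int_M|\nabla\eta|^2|\omega|^2dv+\int_MV_pf^2dv
\leq\frac4{r^2}\int_{B_{x_0}(r)}|\omega|^2dv+\|V_p\|_{n/2}\|f\|_q^2.
\]
Since $f=|\omega|$ on $B_{x_0}(r/2)$, it follows from (\ref{V}) that
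\[
\big(Q-\|V_p\|_{n/2}\big)\Big(\int_{B_{x_0}(r/2)}|\omega|^qdv\Big)^{2/q}
\leq\frac4{r^2}\int_{B_{x_0}(r)}|\omega|^2dv,
\]
which implies (\ref{main}). The left side is nondecreasing in $r$, while the
right side tends to zero along a sequence $r\to\infty$ by (\ref{growth}). Hence
$\omega=0$.
\end{proof}

\begin{remark}
Nothing is lost in the constant. To cover the degree $p=n-1$, the proof of
\cite[Theorem 4.2]{DLW} requires
\[
\|\Ric\|_{n/2}<\frac{n\,C_s}{(n-1)(n-1+\sqrt n)},
\]
where $C_s$ is a constant, not computed there, such that
$C_s\|f\|_q^2\leq\|\nabla f\|_2^2$ on $C_0^\infty(M)$. Concentrating $f$ at a
point shows that $C_s$ is at most the Euclidean constant, which is $Q$. As
$\sqrt n<(n-1)^2$, this requirement implies $(\ref{pinch})$.
\end{remark}

The hypothesis (\ref{pinch}) entered the proof only through (\ref{V}). Other
ways of ensuring (\ref{V}) give the following result. Part $(i)$ contains
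Theorems 4.4 and 4.5 of \cite{DLW}. Part $(ii)$ contains Theorem 4.8 of
\cite{DLW} and drops its assumption $R\leq0$.

\begin{corollary}
Let $(M^n,g)$, $n\geq3$, be a complete, simply connected LCF manifold. A
harmonic $p$-form satisfying $(\ref{growth})$ is zero in each of the following
cases:

$(i)$ $n=2p$ and $\|R_-\|_{n/2}<2(n-1)Q$, where $R_-=\max\{-R,0\}$;

$(ii)$ $1\leq p<n/2$ and $\Ric\geq\frac{(n-2)^2-4p(p-1)}{4p(n-1)(n-2p)}R\,g$.
\end{corollary}

\begin{proof}
Rewrite (\ref{mu}) as
\begin{equation}\label{mu2}
\mu_I=\frac{n-2p}{n-2}\sum_{i\in I}r_i+\frac{p(p-1)}{(n-1)(n-2)}R.
\end{equation}
In case $(i)$, $\mu_I=\frac n{4(n-1)}R$, so $V_p=\frac{R_-}{2(n-1)}$. In case
$(ii)$, $\mu_I\geq c_nR$, so $V_p=0$. Either way (\ref{V}) holds.
\end{proof}

To reach the constant in Theorem 4.3 of \cite{DLW}, and for no other purpose, we
quote the refined Kato inequality \cite{CGH}. If $1\leq p\leq n-1$ and the
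$p$-form $\omega$ is closed and coclosed, then almost everywhere
\begin{equation}\label{Kato}
|\nabla\omega|^2\geq\kappa_p\big|\nabla|\omega|\big|^2,\qquad
\kappa_p=1+\frac1{\max\{p,n-p\}}.
\end{equation}

\begin{theorem}
Let $(M^n,g)$, $n\geq3$, be a complete, simply connected LCF manifold with
$R\geq0$, and let $1\leq p\leq n-1$. Suppose that
\begin{equation}\label{pinchE}
b_p\|E\|_{n/2}<\min\Big\{\kappa_p,\frac{4p(n-p)}{n(n-2)}\Big\}Q,\qquad
b_p=\frac{|n-2p|}{n-2}\sqrt{\frac{p(n-p)}n}.
\end{equation}
Then the only harmonic $p$-form satisfying $(\ref{growth})$ is zero.
\end{theorem}

\begin{proof}
Choose $t>0$ so that $tQ$ lies strictly between the two sides of the inequality
in (\ref{pinchE}). Since $E$ is traceless, the Cauchy--Schwarz inequality gives
$|\sum_{i\in I}(r_i-R/n)|\leq\sqrt{p(n-p)/n}\,|E|$. Hence, by (\ref{mu2}) and
$R\geq0$,
\[
\lambda_p\geq\frac{p(n-p)}{n(n-1)}R-b_p|E|\geq tc_nR-b_p|E|.
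\]
Take $\eta$ and $f$ as before. Integrating $(d\delta+\delta d)\omega=0$ against
$\eta^2\omega$ and applying the Cauchy--Schwarz inequality, we obtain
\[
\int_M\eta^2\big(|d\omega|^2+|\delta\omega|^2\big)dv
\leq4\int_M|\nabla\eta|^2|\omega|^2dv.
\]
So $d\omega=0$ and $\delta\omega=0$ by (\ref{growth}). Now (\ref{Kato}) gives
$\sqrt{\kappa_p}\,|\nabla f|\leq|\nabla(\eta\omega)|+3|\nabla\eta||\omega|$. As
$t<\kappa_p$, there is a constant $C$, independent of $r$, with
$t|\nabla f|^2\leq|\nabla(\eta\omega)|^2+C|\nabla\eta|^2|\omega|^2$. Multiplying
(\ref{Sob}) by $t$ and using (\ref{energy}) and H\"older's inequality, we find
\[
\big(tQ-b_p\|E\|_{n/2}\big)\|f\|_q^2
\leq\frac{4(1+C)}{r^2}\int_{B_{x_0}(r)}|\omega|^2dv,
\]
and (\ref{growth}) again forces $\omega=0$.
\end{proof}

\begin{remark}
Theorem 4.3 of \cite{DLW} is this statement for $p\neq n/2$, with $b_p$ replaced
by $\frac{p|n-2p|}{n-2}\sqrt{\frac{n-1}n}$, which is at least $b_p$.
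\end{remark}

\section{Topology at infinity of LCF manifolds}

We finish with Theorem 6.1 of \cite{DLW}, now with an explicit constant. The
passage from $1$-forms to ends is standard (see \cite{CSZ, Ca2, LT}), and we
include it to keep the paper self-contained.

\begin{theorem}
A complete, simply connected LCF manifold $(M^n,g)$, $n\geq3$, that satisfies
$(\ref{pinch})$ has exactly one end.
\end{theorem}

\begin{proof}
Put $S=Q-\sqrt n\,\|\Ric\|_{n/2}>0$. Since $c_n|R|\leq\sqrt n\,|\Ric|$, Lemma
\ref{lem-Sob} and H\"older's inequality give
\begin{equation}\label{Sob2}
S\|f\|_q^2\leq\|\nabla f\|_2^2.
\end{equation}
By completeness this extends to all $f\in W^{1,2}(M)$. It would fail for $f=1$
if $M$ were compact, so $M$ has at least one end.

Let $\Omega$ be an unbounded component of the complement of a compact set $K$.
We claim that $\vol(\Omega)=\infty$. Otherwise
$v(t)=\vol(\Omega\setminus B_{x_0}(t))$ is positive and continuous and tends to
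zero. For large $k$ we can then choose radii $t_k\uparrow\infty$ with
$v(t_k)=2^{-k}$ and $K\subset B_{x_0}(t_k)$. Apply (\ref{Sob2}) to the function
equal to $\min\{\max\{\rho-t_k,0\},t_{k+1}-t_k\}$ on $\Omega$ and to zero
elsewhere. This gives
\[
S(t_{k+1}-t_k)^2\,2^{-2(k+1)/q}\leq2^{-(k+1)}.
\]
Thus $t_{k+1}-t_k\leq S^{-1/2}2^{-(k+1)/n}$, which is summable. This contradicts
$t_k\to\infty$ and proves the claim.

Suppose now that $M\setminus K$ has two unbounded components $\Omega_1$ and
$\Omega_2$. Let $\phi$ be a smooth function that agrees with the indicator
function of $\Omega_1$ outside a compact set. Choose $u_j\in C_0^\infty(M)$ so
that $du_j$ converges in $L^2$ to the orthogonal projection of $d\phi$ onto the
closure of $dC_0^\infty(M)$. By (\ref{Sob2}), $u_j$ converges in $L^q$ to some
$u$, and the projection equals $du$. Then $h=\phi-u$ is weakly harmonic, hence
smooth, and $dh\in H^1(L^2(M))$. By Theorem \ref{thm-main}, $h$ is constant. But
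$\phi-h\in L^q$, and both components have infinite volume, so $h=1$ on
$\Omega_1$ and $h=0$ on $\Omega_2$. This is a contradiction.
\end{proof}

\begin{remark}
Simple connectivity was used only to obtain the immersion $\Phi$. It cannot
just be omitted: the flat manifold $\mathbb R\times T^{n-1}$ has two ends, and
its parallel forms satisfy $(\ref{growth})$. For $n\geq4$, Bour and Carron
\cite{BC} proved an optimal one-end theorem for manifolds with positive Yamabe
constant, under a further integrability assumption on the Ricci curvature.
\end{remark}

\end{document}
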